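\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rmk}{\noindent{\textbf{Remark}:}}
\newcommand{\ntt}{\noindent{\textbf{Notation}:}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\newcommand{\bracket}[1]{{\langle {#1} \rangle}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\title{The $31$ Enriques quotients of a Jacobian Kummer surface: a short proof\thanks{2020
Mathematics Subject Classification, 14J28}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Ohashi's theorem that a Picard-general Jacobian Kummer surface
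has $31$ conjugacy classes of free involutions, represented by $10$ switches,
$15$ Hutchinson-G\"{o}pel involutions and $6$ Hutchinson-Weber involutions.
The upper bound comes from Witt's theorem for $E_8/2E_8$.
The classical involutions are told apart by symmetry, without computing their invariants.
\end{abstract}

\section{Introduction}

An involution of a complex $K3$ surface is called {\em free} if it has no fixed point.
The quotient is then an Enriques surface, and the isomorphism classes of Enriques quotients
of one $K3$ surface correspond to the conjugacy classes of its free involutions.

Throughout, $J$ is the Jacobian of a smooth curve $C$ of genus $2$,
$\overline{X}=J/\{\pm 1\}\subset \bb{P}^3$ is its Kummer quartic, and $X$ is the minimal
resolution of $\overline{X}$. We assume that $X$ is {\em Picard-general}, that is,
of Picard number $17$. Classical geometry supplies three families of free involutions of $X$.
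\begin{itemize}
\item The {\em switches} $\sigma_{\beta}$, indexed by even theta characteristics.
\item The {\em Hutchinson-G\"{o}pel (HG) involutions} $\sigma_G$, indexed by G\"{o}pel tetrads.
\item The {\em Hutchinson-Weber (HW) involutions} $\sigma_W$, indexed by Weber hexads.
\end{itemize}
Mukai (see \cite{mukai,ohashi09}) conjectured that up to conjugacy there are no others.
Our purpose is to give a new proof of the theorem by which Ohashi settled this conjecture.

\begin{thm}[Ohashi \cite{ohashi09}]\label{main}
The free involutions of a Picard-general Jacobian Kummer surface $X$ form exactly $31$
conjugacy classes in $\Aut(X)$. Of these, $10$ are represented by switches, $15$ by
HG involutions and $6$ by HW involutions.
\end{thm}

The proof in \cite{ohashi09} attaches to a free involution a subgroup of the discriminant group
of $NS(X)$, the patching subgroup. An analysis of discriminant forms, together with a table of
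definite lattices, shows that the anti-invariant part of $NS(X)$ is $E_7(2)$, and the possible
gluings are then classified case by case. Finally a basis of $E_7(2)$ and the gluing vectors are
found for each family, and the $31$ patching subgroups are tabulated. Later Ohashi
\cite{ohashi12} recomputed the patching subgroup of $\sigma_W$ by a degeneration, and Shimada and
Veniani \cite{sv20} extended the counting by discriminant forms to all $K3$ surfaces.
Skorobogatov and Valloni \cite{sv23} showed that the $31$ classes correspond to the elements of
order $2$ in $\Br(X)$, using Theorem \ref{main} as an input.

We keep the general plan of \cite{ohashi09}, in which a finite invariant is shown to be complete by
the Torelli theorem for Enriques surfaces. Our invariant, defined in Section \ref{character},
is a linear form $\chi_{\sigma}$ on $T_X/2T_X\simeq \bb{F}_2^5$. It is the Brauer class studied in
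\cite{beauville,sv23}, but we need no result from these papers. The proof has two steps.

In Section \ref{e8} we show that $\chi_{\sigma}$ is nonzero and determines $\sigma$ up to conjugacy,
which gives the bound $2^5-1=31$. The point is that, once the intersection form is halved,
$T_X$ lies in an even {\em unimodular} sublattice of index $2$ in the anti-invariant lattice.
This reduces the problem to one about two vectors of $E_8/2E_8$. The rescaling is a variant
of Allcock's \cite{allcock}, who replaces the anti-invariant lattice by an odd unimodular one.
Parity arguments close to ours occur in \cite[Section 2]{sv23}.

In Section \ref{166} we show that $\mf{S}_6$ permutes the $31$ nonzero linear forms in orbits of
lengths $10$, $15$ and $6$. Sections \ref{switch}--\ref{weber} recall the classical involutions and
check that, up to translations, they are indexed equivariantly by transitive $\mf{S}_6$-sets with
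$10$, $15$ and $72$ elements. Each of these numbers is divisible by only one of the three orbit
lengths, and the theorem follows. In \cite{ohashi09} the same symmetry reduces the
computation to one member of each family; here it replaces the computation.

Besides standard facts on $K3$ surfaces, Enriques surfaces and $E_8$, we quote only the
descriptions of $NS(X)$ and of the classical involutions, which are also the starting point
of \cite{ohashi09}. Each is stated where it is needed. The second theorem of \cite{ohashi09},
on generators of $\Aut(X)$, is not discussed.

\medskip
{\ntt} $U$ is the hyperbolic plane. Root lattices are negative definite, and a root is a vector
of square $-2$. We put $L=H^2(X,\bb{Z})$, with intersection form $(\ ,\ )$, and write
$L^{\pm}_{\sigma}$ for the $(\pm 1)$-eigenlattices of an involution $\sigma$.
The transcendental lattice of $J$ is $U^{\oplus 2}\oplus\bracket{-2}$, so that of $X$ is
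\[T_X\simeq U(2)^{\oplus 2}\oplus\bracket{-4}.\]
We often use the {\em halved form} $\bracket{x,y}:=(x,y)/2$. We fix an orthogonal decomposition
\[T_X=P\oplus \bb{Z}r,\qquad (P,\bracket{\ ,\ })\simeq U^{\oplus 2},\qquad \bracket{r,r}=-2.\]
For a primitive sublattice $M\subset L$ we regard $M/2M$ as a subspace of $L/2L$.

\section{The character of a free involution}\label{character}

Let $\sigma,\tau$ be free involutions of $X$. We use four standard facts.
\begin{enumerate}
\item[(F1)] Put $B=U\oplus E_8$. There is an isometry $L\simeq B\oplus B\oplus U$ under which
$\sigma(x,y,z)=(y,x,-z)$. Moreover $L^+_{\sigma}\subset NS(X)$ and $T_X\subset L^-_{\sigma}$
\cite[Chapter VIII, \S 19]{bhpv}. In particular $L^+_{\sigma}$ has rank $10$.
\item[(F2)] No $\delta\in L^-_{\sigma}\cap NS(X)$ has $(\delta,\delta)=-2$. Indeed $\delta$ or
$-\delta$ would be effective by Riemann-Roch, and $\sigma$ would send it to its negative.
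\item[(F3)] If $L^-_{\sigma}$ and $L^-_{\tau}$ are Hodge isometric, then $X/\sigma\simeq X/\tau$.
This is the Torelli theorem for Enriques surfaces \cite{horikawa,namikawa}. A lift of the
isomorphism to the universal cover $X$ conjugates $\sigma$ to $\tau$.
\item[(F4)] $\Aut(X)$ acts on $T_X$ by $\pm\id$, because $T_X$ has odd rank
\cite[Chapter 3, Corollary 3.5]{huybrechts}.
\end{enumerate}

\begin{dfn}
Inside $L/2L$ we put
\[V:=T_X/2T_X\simeq \bb{F}_2^5,\qquad V_{\sigma}:=V\cap (L^+_{\sigma}/2L^+_{\sigma}).\]
\end{dfn}

\begin{lem}\label{halving}
There are a sublattice $\Lambda\subset L^-_{\sigma}$ and a vector $v\in\Lambda\setminus 2\Lambda$
with the following properties.
\begin{enumerate}
\item $\Lambda$ contains $T_X$, and $(\Lambda,\bracket{\ ,\ })$ is even unimodular of signature $(2,10)$.
\item $\bracket{v,v}=0$ and $L^-_{\sigma}=\Lambda+\bb{Z}\,(v/2)$.
\item $V_{\sigma}$ is the kernel of the linear form
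$\chi_{\sigma}:V\rightarrow\bb{F}_2$, $t\mapsto\bracket{v,t}\bmod 2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e,f$ be a basis of the last summand $U$ in (F1), with $(e,e)=(f,f)=0$ and $(e,f)=1$.
The elements of $L^+_{\sigma}$ are the vectors $(x,x,0)$, and those of $L^-_{\sigma}$ are the vectors
\[t=(x,-x,me+nf),\qquad x\in B,\quad m,n\in\bb{Z}.\]
Since $B$ is even, $(t,t)\equiv 2mn \pmod 4$. All squares in $T_X$ are divisible by $4$, so $T_X$
is the union of its two subgroups $\{m\text{ even}\}$ and $\{n\text{ even}\}$.
No group is the union of two proper subgroups. Hence, after exchanging $e$ and $f$ if necessary,
$n$ is even on all of $T_X$.

Put $\Lambda=\{t\in L^-_{\sigma}\mid n\text{ even}\}\simeq B(2)\oplus U(2)$ and $v=(0,0,2f)$.
Then 1 and 2 hold. For $t\in T_X$ we have $\bracket{v,t}=m$ and $t\equiv (x,x,me)\pmod{2L}$.
So $t\in L^+_{\sigma}+2L$ exactly when $\bracket{v,t}$ is even, which is 3.
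\end{proof}

A linear form over $\bb{F}_2$ is determined by its kernel, so $\chi_{\sigma}\in V^*$ is independent
of the choices made. We call it the {\em character} of $\sigma$.

\begin{prop}\label{invariance}
Conjugate free involutions have the same character.
\end{prop}
\begin{proof}
By (F4) every $g\in\Aut(X)$ acts trivially on $V$. Hence
$V_{g\sigma g^{-1}}=g(V_{\sigma})=V_{\sigma}$.
\end{proof}

\section{Reduction to the lattice $E_8$}\label{e8}

On an even lattice $(M,\bracket{\ ,\ })$, the rule $q(x)=\bracket{x,x}/2\bmod 2$ defines a quadratic
form on $M/2M$, whose polar form is $\bracket{x,y}\bmod 2$. For $M=E_8$ the polar form is
nondegenerate, and it is classical that $O(E_8)\rightarrow O(E_8/2E_8,q)$ is surjective
\cite[Chapter VI, \S 4, Exercise 1]{bourbaki}.

\begin{lem}\label{witt}
Let $E,E'$ be copies of $E_8$, with roots $r\in E$ and $r'\in E'$. Let $w\in E$ and $w'\in E'$ satisfy
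\begin{gather*}
w\not\equiv 0,r \pmod{2E},\qquad w'\not\equiv 0,r' \pmod{2E'},\\
q(w)=q(w'),\qquad \bracket{w,r}\equiv\bracket{w',r'}\pmod 2.
\end{gather*}
Then there is an isometry $\varphi:E\rightarrow E'$ with $\varphi(r)=r'$ and
$\varphi(w)\equiv w'\pmod{2E'}$.
\end{lem}
\begin{proof}
We may take $E=E'$. The hypotheses say that $r\mapsto r'$, $w\mapsto w'$ is an isometry between two
planes of $(E/2E,q)$. It extends to $E/2E$ by Witt's theorem, and then lifts to some $\varphi\in O(E)$.
The two vectors $\varphi(r)\pm r'$ lie in $2E$ and their squares add up to $-8$. A nonzero vector
of $2E$ has square at most $-8$, so one of them vanishes. Thus $\varphi$ or $-\varphi$ is as required.
\end{proof}

\begin{prop}\label{complete}
The character of a free involution is nonzero, and two free involutions with the same character
are conjugate. In particular there are at most $31$ conjugacy classes.
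\end{prop}
\begin{proof}
Take $\Lambda$ and $v$ for $\sigma$ as in Lemma \ref{halving}, and work with the halved form.
Since $P$ is unimodular of signature $(2,2)$, we have $\Lambda=P\oplus E$ with $E$ even, unimodular
and negative definite of rank $8$. So $E\simeq E_8$, and $r$ is a root of $E$. Write
\[v=u+w,\qquad u\in P,\quad w\in E.\]

We have $w\not\equiv 0,r\pmod{2E}$. Otherwise $v\equiv t\pmod{2\Lambda}$ for some $t\in T_X$.
Then $t/2\in L^-_{\sigma}$, so $t/2\in T_X\subset\Lambda$ by the primitivity of $T_X$, and this
contradicts $v\notin 2\Lambda$.

Next, $\chi_{\sigma}$ determines
\begin{equation}\label{data}
u\bmod 2P,\qquad q(w),\qquad \bracket{w,r}\bmod 2.
\end{equation}
Indeed, the restriction of $\chi_{\sigma}$ to the unimodular lattice $P$ gives the first.
The second equals $q(u)$, because $\bracket{v,v}=0$. The third is $\chi_{\sigma}(r)$.

Suppose that $\chi_{\sigma}=0$, so that all three terms of (\ref{data}) vanish. Choose orthogonal
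roots $r_1,r_2$ in the complement $r^{\perp}\simeq E_7$ of $r$ in $E$. Their sum has square $-4$, so it
has $q=0$ and is congruent to neither $0$ nor $r$ modulo $2E$. By Lemma \ref{witt} we can move
$r_1,r_2$ by an isometry fixing $r$ so that $r_1+r_2\equiv w\pmod{2E}$. As $u\in 2P$, the vector
$\delta=(r_1+r_2)/2$ lies in $v/2+\Lambda\subset L^-_{\sigma}$. It is orthogonal to $T_X$, hence
lies in $NS(X)$, and $(\delta,\delta)=2\bracket{\delta,\delta}=-2$. This contradicts (F2).

Finally suppose that $\chi_{\sigma}=\chi_{\tau}$, and let $\Lambda'=P\oplus E'$ and $v'=u'+w'$ belong
to $\tau$. The data (\ref{data}) agree, so Lemma \ref{witt} gives an isometry
$\varphi:E\rightarrow E'$ with $\varphi(r)=r$ and $\varphi(w)\equiv w'\pmod{2E'}$. Then
$\id_P\oplus\,\varphi:\Lambda\rightarrow\Lambda'$ sends $v$ into $v'+2\Lambda'$, so it extends to an
isometry $L^-_{\sigma}\rightarrow L^-_{\tau}$. This is the identity on $T_X$ and therefore a Hodge
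isometry. By (F3), $\sigma$ and $\tau$ are conjugate.
\end{proof}

\section{Symmetries of the $(16)_6$ configuration}\label{166}

{\textbf{Nodes and tropes.}}
The facts in this paragraph and the next can be found in \cite{keum97,kondo98,dk}.
Let $p_1,\dots,p_6$ be the Weierstrass points of $C$, and let $\{i,j,k,l,m,n\}=\{1,\dots,6\}$.
The group $J_2$ of $2$-torsion points consists of $0$ and the classes $ij:=[p_i-p_j]$.
There are six odd theta characteristics $i:=[p_i]$ and ten even ones $ijk:=[p_i+p_j-p_k]$, with
$ijk=lmn$. The sum of a point of $J_2$ and a theta characteristic is given by the symmetric
difference of the index sets, taken up to complement. A theta characteristic $\beta$ defines the
symmetric theta divisor $\Theta_{\beta}=\{[p]-\beta\mid p\in C\}$, and
\begin{equation}\label{incidence}
\Theta_i\cap J_2=\{0,ij,ik,il,im,in\},\qquad \Theta_{ijk}\cap J_2=\{ij,jk,ki,lm,mn,nl\}.
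\end{equation}
On $X$ there are $16$ disjoint $(-2)$-curves $N_{\alpha}$ over the nodes $\alpha\in J_2$, and $16$
disjoint $(-2)$-curves $T_{\beta}$, the {\em tropes}, which come from the $\Theta_{\beta}$.
We have $(N_{\alpha},T_{\beta})=1$ if $\alpha\in\Theta_{\beta}$, and $(N_{\alpha},T_{\beta})=0$ otherwise.
Since $X$ is Picard-general, these $32$ curves generate $NS(X)$. The hyperplane class $H$ of
$\overline{X}$ satisfies $(H,H)=4$, $(H,N_{\alpha})=0$ and $(H,T_{\beta})=2$.

\medskip
{\textbf{Tetrads and hexads.}}
The {\em G\"{o}pel tetrads} are the translates of the $15$ {\em G\"{o}pel subgroups} $\{0,ij,kl,mn\}$.
The {\em Weber hexads} are the translates of the $6\cdot 12=72$ sets $\{0,ij,jk,kl,lm,mi\}$, which we
call {\em pentagonal hexads}. By (\ref{incidence}), each $\Theta_{\beta}$ contains $0$ or $2$ points of
a G\"{o}pel subgroup. For $Z\subset J_2$ we write $N_Z=\sum_{\alpha\in Z}N_{\alpha}$.

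\medskip
{\textbf{The action of $\mf{S}_6$.}}
Through the indices, $\mf{S}_6$ acts transitively on the even theta characteristics, on the
G\"{o}pel subgroups and on the pentagonal hexads. It permutes the $32$ curves and preserves their
intersection numbers. As they generate the nondegenerate lattice $NS(X)$, it acts on $NS(X)$ by
isometries, fixing $H$. The next lemma transfers this action to $V$.

\begin{lem}\label{radical}
$V$ is the radical of the intersection form on $NS(X)/2NS(X)$.
\end{lem}
\begin{proof}
The subspaces $V$ and $NS(X)/2NS(X)$ of the nondegenerate space $L/2L$ are orthogonal and have
complementary dimensions. So each is the orthogonal complement of the other. All intersection
numbers in $T_X$ are even, hence $V\subset V^{\perp}=NS(X)/2NS(X)$.
\end{proof}

\begin{prop}\label{orbits}
$\mf{S}_6$ has three orbits on $V^*\setminus\{0\}$. Their lengths are $15$, $10$ and $6$.
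\end{prop}
\begin{proof}
The space $V$ carries the quadratic form $q(t)=(t,t)/4\bmod 2$. If $x\in NS(X)$ and $t\in T_X$
represent the same element of $V$, then $(x+t)/2$ lies in the even lattice $L$, so
$q(t)=(x,x)/4\bmod 2$. Thus $\mf{S}_6$ preserves $q$. The polar form $b$ of $q$ has radical $\{0,r\}$,
and $q(r)=1$. So $\overline{V}=V/\{0,r\}$ is a symplectic space of dimension $4$, and we get a
homomorphism $\mf{S}_6\rightarrow\Sp(\overline{V})$.

We claim that it is an isomorphism. For a G\"{o}pel subgroup $G$, the class $N_G$ has even intersection
number with all $32$ curves, so it defines an element of $V$ by Lemma \ref{radical}. The cycle $(135)$
sends $G=\{0,12,34,56\}$ to $G'=\{0,23,45,16\}$. The squares of $N_G$, $N_{G'}$ and $N_G-N_{G'}$ are
$-8$, $-8$ and $-12$, whence $b(N_G,N_{G'})=1$. So $N_G\neq N_{G'}$ in $\overline{V}$. The kernel is
therefore a normal subgroup not containing $\mf{A}_6$, and is trivial. Both groups have order $720$,
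and the claim follows.

Identify $V^*\setminus\{0\}$ with the set of hyperplanes of $V$. Those containing $r$ correspond to
the $15$ hyperplanes of $\overline{V}$, which form one orbit. Each of the other $16$ is the image of
a linear section $s:\overline{V}\rightarrow V$ and gives a quadratic form $q\circ s$ with polar
form $b$. Replacing $s$ by $s+\ell\,r$, where $\ell\in\overline{V}^*$, adds $\ell$ to this form.
So each of the $16$ quadratic forms on $\overline{V}$ with polar form $b$ occurs once.
Under $\Sp(\overline{V})$ they fall into two orbits, the $10$ forms of Arf invariant $0$ and the
$6$ of Arf invariant $1$.
\end{proof}

\begin{dfn}
A family $\{\sigma_D\}$ of free involutions, indexed by a transitive $\mf{S}_6$-set $\mca{D}$, is
{\em equivariant} if $g(L^+_{\sigma_D})=L^+_{\sigma_{gD}}$ in $NS(X)$ for all $g\in\mf{S}_6$ and
$D\in\mca{D}$.
\end{dfn}

\begin{lem}\label{divide}
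The characters of an equivariant family fill one of the three orbits, and the length of that
orbit divides $\#\mca{D}$.
\end{lem}
\begin{proof}
By the definition of $V_{\sigma}$ we have $g(V_{\sigma_D})=V_{\sigma_{gD}}$. So
$D\mapsto\chi_{\sigma_D}$ is an equivariant map on a transitive set, and its values are nonzero by
Proposition \ref{complete}. Its image is one orbit, over which all fibres have the same size.
\end{proof}

It remains to see that the three classical families are equivariant.

\section{The family of switches}\label{switch}

Let $\beta$ be a theta characteristic. For general $x\in J$ the curves $\Theta_{\beta}+x$ and
$\Theta_{\beta}-x$ meet in a pair of points $\pm y$. The rule $\pm x\mapsto\pm y$ defines Klein's
{\em switch} $\sigma_{\beta}$. It is an involution of $X$ which exchanges $N_{\alpha}$ and
$T_{\alpha+\beta}$ for every $\alpha\in J_2$ \cite{gd,keum97}.

\begin{prop}\label{eq1}
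The switches $\sigma_{\beta}$ of the $10$ even theta characteristics are free and form an
equivariant family.
\end{prop}
\begin{proof}
For freeness we follow \cite[Section 5]{ohashi09}. Let $\pm x$ and $\pm y$ be the images in
$\overline{X}$ of $p\in X$ and $\sigma_{\beta}(p)$. The closed condition
$x+y,\,x-y\in\Theta_{\beta}$ holds for general $p$, hence for all $p$. At a fixed point it gives
$0\in\Theta_{\beta}$, which (\ref{incidence}) excludes for even $\beta$.

Since $g(\alpha+\beta)=g\alpha+g\beta$, the isometries $g\sigma_{\beta}g^{-1}$ and $\sigma_{g\beta}$
agree on the $32$ curves, hence on $NS(X)$.
\end{proof}

\section{The Hutchinson-G\"{o}pel family}\label{goepel}

Let $G$ be a G\"{o}pel tetrad. In suitable coordinates of $\bb{P}^3$ whose vertices are the nodes of
$G$, the quartic $\overline{X}$ is preserved by the Cremona transformation $(x_i)\mapsto(1/x_i)$
\cite{hut01}. This defines $\sigma_G$. It is free for Picard-general $X$ \cite{keum90,mukai}.
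Translating $G$ by $\alpha\in J_2$ conjugates $\sigma_G$ by the automorphism of $X$ induced by that
translation, so we need only consider G\"{o}pel subgroups.

By \cite{keum97}, $\sigma_G$ sends $N_{\alpha}$ to $N_{\alpha}+H-N_G$ for $\alpha\in G$, and for each
of the six pairs of points of $G$ it exchanges the two tropes $T,T'$ through that pair.

\begin{prop}\label{eq2}
The involutions $\sigma_G$ of the $15$ G\"{o}pel subgroups form an equivariant family.
\end{prop}
\begin{proof}
The class $H-N_G$ and the six differences $T-T'$ are anti-invariant. Each of the tropes involved
passes through exactly two points of $G$, so these twelve tropes are distinct and orthogonal
to $H-N_G$. Hence the seven classes are mutually orthogonal, and each has square $-4$.
Their orthogonal complement in $NS(X)$ has rank $10$ and contains the primitive lattice
$L^+_{\sigma_G}$, so it equals $L^+_{\sigma_G}$. Any $g\in\mf{S}_6$ carries the seven classes of
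$G$, up to sign, to those of $gG$.
\end{proof}

\section{The Hutchinson-Weber family}\label{weber}

Let $W$ be a Weber hexad. We recall the following from \cite{hut99,dk}. The system $|2H-N_W|$ maps $X$
birationally onto a Hessian quartic
\[\sum_{i=1}^5 s_i=\sum_{i=1}^5 \lambda_i/s_i=0\qquad\text{in }\bb{P}^4.\]
The transformation $(s_i)\mapsto(\lambda_i/s_i)$ induces $\sigma_W$, which is free for Picard-general
$X$ (see also \cite{ohashi12}). For $I\subset\{1,\dots,5\}$, the locus $\{s_i=0,\ i\in I\}$ is a
line of the Hessian if $\#I=2$ and a node if $\#I=3$. Let $R_I$ be the corresponding $(-2)$-curve
on $X$. Then:
\begin{itemize}
\item the $20$ curves $R_I$ are the ten tropes through three points of $W$ and the ten $N_{\alpha}$
with $\alpha\notin W$;
\item for $I\neq I'$, the number $(R_I,R_{I'})$ is $1$ if one of $I,I'$ contains the other, and is
$0$ otherwise;
\item $\sigma_W$ exchanges $R_I$ and $R_{I^c}$, where $I^c$ is the complement of $I$.
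\end{itemize}
As in Section \ref{goepel}, translating $W$ conjugates $\sigma_W$, so we need only consider
pentagonal hexads.

\begin{prop}\label{eq3}
The involutions $\sigma_W$ of the $72$ pentagonal hexads form an equivariant family.
\end{prop}
\begin{proof}
The ten invariant classes $R_I+R_{I^c}$, $\#I=2$, have Gram matrix $2A-4\id$. Here $A$ is the adjacency
matrix of the Petersen graph, in which two pairs are joined when they are disjoint. The eigenvalues of
$A$ are $3$, $1$ and $-2$. So the ten classes are independent, and $L^+_{\sigma_W}$ is the primitive
hull of their span.

In the dual graph of the $20$ curves, the distance from $R_I$ to $R_{I'}$ is the size of the symmetric
difference of $I$ and $I'$. Thus $R_{I^c}$ is the only vertex at distance $5$ from $R_I$.
Any $g\in\mf{S}_6$ carries the $20$ curves of $W$ to those of $gW$ and induces an isomorphism of the
dual graphs. Hence it carries the ten classes of $W$ to those of $gW$.
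\end{proof}

\noindent{\textbf{Proof of Theorem \ref{main}:}}
By Propositions \ref{invariance} and \ref{complete}, the character embeds the set of conjugacy classes
of free involutions into $V^*\setminus\{0\}$. By Proposition \ref{orbits}, this set of $31$ elements
is the union of three orbits, of lengths $10$, $15$ and $6$. Apply Lemma \ref{divide} to the families of
Propositions \ref{eq1}, \ref{eq2} and \ref{eq3}. Among the three lengths, only $10$ divides $10$, only
$15$ divides $15$, and only $6$ divides $72$. So the characters of the switches, of the HG involutions
and of the HW involutions fill the orbits of lengths $10$, $15$ and $6$ respectively.
In particular all $31$ characters occur. \qed

\medskip
{\rmk} By Beauville's theorem \cite{beauville}, in the form given in \cite[Section 2]{sv23},
the element $\chi_{\sigma}$ of $V^*=\Br(X)[2]$ is the pullback of the nonzero Brauer class of
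$X/\sigma$. Thus the argument also proves the bijection of \cite[Corollary B (ii)]{sv23} directly.

\end{document}
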